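\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\N}{\mathbb N}
\newcommand{\pp}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cT}{\mathcal T}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\bj}{\mathbf j}
\newcommand{\bx}{\mathbf x}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\bir}{bir}
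\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\kod}{kod}
\numberwithin{equation}{section}

\title{Sharp Severi inequalities in large dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $X$ be a smooth complex $n$-fold of general type whose Albanese map is generically finite and not composed with an involution. We prove that $\vol(K_X)\ge \frac{3\cdot 2^n}{2^n+1}\,n!\,\chi(\omega_X)$ if $n$ is large enough, and that this constant is optimal. More generally, for every $N\ge3$ and all large $n$ we find the optimal constant when the Albanese map is not composed with a map of degree between $2$ and $N-1$. The Albanese map is allowed to contract divisors.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Let $X$ be a smooth complex projective variety of dimension $n$, with irregularity $q(X)$ and Albanese map $a\colon X\to A$. If $X$ has maximal Albanese dimension, that is, if $a$ is generically finite onto its image, then its canonical volume satisfies the generalized Severi inequality
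\begin{equation}\label{eq:severi}
\vol(K_X)\ge 2\,n!\,\chi(\omega_X).
\end{equation}
The extremal varieties are double covers. The purpose of this paper is to find the best constant once double covers, or more generally all covers of degree less than a given $N$, are excluded.

A \emph{factor of degree $m$} of a generically finite map $\phi$ on $X$ is a field $E$ with $\C(\phi(X))\subseteq E\subseteq\C(X)$ and $[\C(X):E]=m$. Consider the condition
\begin{equation}\tag{$*_N$}
\text{there is no factor of degree $m$ with $1<m<N$.}
\end{equation}
Thus $(*_2)$ is empty, and $(*_3)$ says that the map is not composed with an involution.

\begin{thm}\label{main}
For every $N\ge3$ there is an integer $n_0(N)$ with the following property. Let $X$ be a smooth variety of general type and of maximal Albanese dimension, with $n=\dim X\ge n_0(N)$, whose Albanese map satisfies $(*_N)$. Then
\begin{equation}\label{eq:main}
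\vol(K_X)\ge \frac{N(N-1)^n}{1^n+2^n+\dots+(N-1)^n}\;n!\,\chi(\omega_X).
\end{equation}
Moreover:
\begin{itemize}
\item[(a)] if equality holds, then $q(X)=n$ and the Albanese map has degree $N$;
\item[(b)] equality is attained for every $N$ and $n$ as above.
\end{itemize}
\end{thm}

For $N=3$ the constant in \eqref{eq:main} is $3\cdot2^n/(2^n+1)$. Nothing is assumed on the singularities of the Albanese image or on the exceptional locus of $a$. On the other hand, the value of $n_0(N)$ given by the proof is very large, and we do not know whether \eqref{eq:main} holds in every dimension.

For fixed $N$ the constant tends to $N$ as $n$ grows. This limit is also the correct one for every line bundle bounded by a fixed multiple of $K_X$. Write $h^0_a(L):=\min_{\alpha\in\Pic^0(A)}h^0(L+a^*\alpha)$ for the continuous rank of $L$.

\begin{thm}\label{asymptotic}
Fix integers $N\ge2$, $r\ge1$ and a real number $\eps>0$, and let $n$ be large enough in terms of $r$ and $\eps$. Let $X$ be a smooth $n$-fold of maximal Albanese dimension whose Albanese map satisfies $(*_N)$, and let $L$ be a line bundle with $rK_X-L$ pseudoeffective. Then
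$$n!\,h^0_a(L)\le\Big(\frac1N+\eps\Big)\vol(L).$$
\end{thm}

We now review the earlier work. For surfaces, \eqref{eq:severi} was proved by Manetti (\cite{Ma}) for $K_X$ ample and by Pardini (\cite{Pa}) in general. Barja (\cite{Ba}) and Zhang (\cite{Zh}) extended it to all dimensions, and the cases of equality are described in \cite{BPS1}, \cite{LZ} and \cite{BPS3}; see also \cite{Ji}. Barja, Pardini and Stoppino (\cite{BPS2}) showed that the constant $2$ can be replaced by $9/4$ if $a$ is not composed with an involution, a result due to Lu and Zuo (\cite{LZ}) for surfaces, and by $5/2$ if $a$ is birational onto its image. They left open whether these constants are sharp. For surfaces with birational Albanese map, the optimal inequality $K^2\ge6\chi$ conjectured by Reid has just been proved in \cite{DL}. For $n\ge3$ we know of no improvement of the two constants in the literature.

In large dimension, Theorem \ref{main} gives the exact replacement for $9/4$. Since a birational map satisfies $(*_N)$ for all $N$, it also shows that $5/2$ is not sharp. In the birational case we do not reach the value $n+1$ realized by smooth ample divisors in abelian varieties.

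The known proofs use Pardini's covering trick (\S\ref{covering}) to reduce to curves cut out by very small divisors coming from $A$. Such curves miss the divisors contracted by $a$, and these may carry a large part of $K_X$. We recover this part by working on curves cut out by the linear series itself and using the Frobenius morphism (\S\ref{frobenius}). This gains a fixed factor. Castelnuovo's estimate, which was already combined with the covering trick in \cite{BPS1}, lets us collect the gain again and again as the dimension grows (\S\ref{iteration}), and Theorem \ref{asymptotic} follows. For Theorem \ref{main} we apply the same estimate to both $K_X$ and $(N-1)K_X$. This forces almost all canonical sections of a nearly extremal variety to lie in a rank one sheaf on a quotient of degree $N$, and the remaining sections are counted by means of Harder--Narasimhan slopes.

\smallskip
\noindent{\bf Notation and conventions:} Varieties are irreducible and projective, and are defined over $\C$ except in the proof of Proposition \ref{gain}. Line bundles are written additively, and pull-backs to birational models are denoted by the same letter. We set $x_+=\max\{x,0\}$, and $|\bx|$ is the sum of the entries of $\bx\in\N^m$.

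A \emph{series} on a smooth $n$-fold is a subspace $V\subseteq H^0(L)$ for some line bundle $L$. We write $VV'$ and $V^k$ for the spans of products, and $\C(V)$ for the field generated by the ratios of elements of $V$. We set $\vol(V)=M^n$, where $M$ is the moving part of $V$ on a resolution of its base locus, and $\vol(0)=0$. In particular $\vol(V)\le\vol(L)$.

\section{Set-up and preliminary results}

By a \emph{pair} $(X,U)$ we mean a smooth variety $X$ of dimension $n\ge1$ with a base point free series $U\subseteq H^0(X,H)$ defining a generically finite map $\phi$. The \emph{index} of a non-zero series $W$ is $\ind(W):=[\C(X):\C(WU)]$. It is the degree of a factor of $\phi$.

\subsection{Covering trick}\label{covering}
The following construction is due to Pardini (\cite{Pa}). Let $X$ have maximal Albanese dimension, put $q=q(X)$, and fix a very ample divisor $H_A$ on $A$. For a prime $d>\deg a$, let $a_d\colon X_d\to A$ be the base change of $a$ by multiplication by $d$. Then $X_d\to X$ is a connected \'etale cover of degree $d^{2q}$. We regard $X_d$ as a pair, with $H=a_d^*H_A$ and $U=a_d^*H^0(H_A)$.

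Let $L_d$ denote the pull-back of a line bundle $L$ on $X$. Since $d^2H$ is numerically equivalent to $(a^*H_A)_d$, for fixed $c\ge1$ and $d\to\infty$ we have
\begin{equation}\label{eq:cover}
\begin{gathered}
\vol(L_d+cH)=d^{2q}(\vol(L)+o(1)),\qquad h^0(L_d)\ge d^{2q}h^0_a(L),\\
h^0(K_{X_d})\ge d^{2q}\chi(\omega_X),\qquad h^0(K_{X_d}+cH)=d^{2q}(\chi(\omega_X)+o(1)).
\end{gathered}
\end{equation}
The second line uses generic vanishing (\cite{GL}), which gives $h^0_a(K_X)=\chi(\omega_X)$, and Kawamata--Viehweg vanishing.

If $Y$ is a smooth model of a factor of $a$, then $Y$ maps to $A$, the cover $Y_d$ is connected, and the second line of \eqref{eq:cover} holds for $Y$ too. The factors of $a_d$ are exactly the fields $\C(Y_d)$, and their degrees are unchanged. Indeed, the Galois closure of $\C(X)/\C(a(X))$ has degree prime to $d$, so it is linearly disjoint from $\C(a_d(X_d))$.

\subsection{Slices}\label{slices}
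Let $(X,U)$ be a pair. A \emph{flag} is a chain $X=T_n\supset\dots\supset T_1$ of smooth subvarieties, each cut on the previous one by an element of $U$. We require that the Galois closure of $\phi$ be finite and \'etale over the generic point of each $\phi(T_i)$, with connected fibre there. By Bertini's theorem, general elements of $U$ give a flag. Taking residue fields identifies the factors of $\phi$ with those of $\phi|_{T_i}$, preserving degrees. The restrictions of $U$ are again denoted by $U$.

Let $W\subseteq H^0(L)$ and $n\ge2$. The leading coefficients of the elements of $W$ vanishing to order at least $j$ along $T_{n-1}$ form a series $W_j\subseteq H^0(T_{n-1},L-jH)$. Iterating, we obtain series $W_\bj$ on the curve $T_1$, for $\bj\in\N^{n-1}$, and
$$\dim W=\sum_j\dim W_j=\sum_\bj\dim W_\bj.$$
We define
$$\bir(W):=\sum_{\ind(W_\bj)=1}\dim W_\bj,$$
where for $n=1$ the only slice is $W$ itself. Ratios of elements of $W_j$ are residues of elements of $\C(W)$. Hence $\ind(W_j)\ge\ind(W)$ when $W_j\ne0$, and $\bir(W)=0$ unless $\ind(W)=1$.

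The next lemma is a version for series of the slicing arguments of \cite{Ba}, \cite{Zh} and \cite{BPS2}, in the spirit of \cite{KK}.

\begin{lem}\label{slicing}
Let $W\ne0$ and $c,k\ge1$, and assume $n\ge 2$ in \textup{(i)} and \textup{(ii)}. Then:
\begin{itemize}
\item[(i)] $\dim(WU^{c+1})^k\ge k\sum_j\dim(W_jU^c)^k$;
\item[(ii)] $\vol(WU^{c+1})\ge n\sum_j\vol(W_jU^c)$;
\item[(iii)] $\vol(WU^n)\ge\ind(W)\,n!\dim W$.
\end{itemize}
\end{lem}
\begin{proof}
The series $U$ contains elements of order $0$ and $1$ along $T_{n-1}$. So for $0\le i<k$ the $(kj+i)$-th slice of $(WU^{c+1})^k$ contains a copy of $(W_jU^c)^k$. This gives (i).

In the same way, for any series $S$,
$$\dim S(WU^{c+1})^k\ge k\sum_j\dim S_0(W_jU^c)^k.$$
Choose $S$ so that $S_0$ spans the rational sections of its line bundle over $\C(\phi(T_{n-1}))$. As $k\to\infty$, the right hand side is asymptotic to $k^n\sum_j\vol(W_jU^c)/(n-1)!$. The left hand side is at most $k^n\vol(WU^{c+1})/n!+o(k^n)$. This gives (ii).

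For (iii), take ratios of elements of $U$ as coordinates at a general point. The elements of $W$ have $\dim W$ distinct lexicographic leading exponents $\nu$, and every $k\nu+\ba$ with $\ba\in\{0,\dots,k-1\}^n$ is a leading exponent of $(WU^n)^k$. So $\dim(WU^n)^k\ge k^n\dim W$, and the image of the map given by $WU^n$ has degree at least $n!\dim W$.
\end{proof}

\subsection{An application of Castelnuovo's estimate}

\begin{lem}\label{castelnuovo}
Given $n\ge1$, $\delta>0$ and $\theta<1$, there is $k$ with the following property. If a series $V$ on an $n$-fold defines a birational map and $n!\dim V\ge\delta\vol(V)$, then $n!\dim V^k\ge\theta k^n\vol(V)$.
\end{lem}
\begin{proof}
Put $D=\vol(V)$ and $b=\dim V-n-1$. A general zero-dimensional linear section $\Gamma$ of the image consists of $D$ points in linear general position in $\pp^b$. Its Hilbert function therefore satisfies $h_\Gamma(i)\ge\min\{D,ib+1\}$ (\cite[III.1--2]{ACGH}). If $b=0$ then $D=1$; otherwise $b\ge\dim V/(n+2)$. In both cases $h_\Gamma(i)=D$ for $i\ge i_0:=\lceil(n+2)\,n!/\delta\rceil$.

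The first difference of a Hilbert function is at least the Hilbert function of a general hyperplane section. Using this $n$ times, we get $\dim V^k\ge D\binom{k-i_0+n}{n}$ for $k\ge i_0$. It suffices to take $k>i_0$ with $(1-i_0/k)^n\ge\theta$.
\end{proof}

\subsection{Vanishing at general points}\label{points}
Let $(Y,U)$ be a pair of dimension $n$, let $\cE$ be a torsion free sheaf on $Y$, and let $W\subseteq H^0(\cE)$. Fix $s\ge1$ and general points $y_1,\dots,y_{\dim W}$ of $Y$. For a set of indices $I$, let $W(I)\subseteq W$ be the space of sections vanishing to order at least $s$ at every $y_l$ with $l\in I$.

Put $W(i)=W(\{1,\dots,i\})$, and let $\rho_i$ be the rank of the subsheaf generated by $W(i)$. Since the points are general, $W(I)$ generates a subsheaf of rank $\rho_{\#I}$, which is a subbundle near $y_l$ for $l\notin I$. Consequently $W(\dim W)=0$ and
\begin{equation}\label{eq:upper}
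n!\,(\dim W-\dim W(i))\le\theta_s\,s^n(\rho_0+\dots+\rho_{i-1}),
\end{equation}
where $\theta_s:=n!\binom{s+n-1}{n}/s^n$ tends to $1$ as $s\to\infty$.

There is also an estimate in the opposite direction. Let $V_1,\dots,V_i$ be spaces of sections of a sheaf that is locally free at the points $y_l$. Suppose that $V_l$ vanishes to order at least $t$ at $y_1,\dots,y_{l-1}$, and that its values at $y_l$ span a space of dimension $r_l$. Multiplying by the monomials of degree less than $t$ in local coordinates taken from $U$, we get
\begin{equation}\label{eq:lower}
n!\,\dim\,(V_1+\dots+V_i)U^t\ge t^n(r_1+\dots+r_i).
\end{equation}

\subsection{Slopes}
Let $M$ be a nef and big divisor on $Y$, and set $\deg\cE=c_1(\cE)\cdot M^{n-1}$. With respect to this degree, torsion free sheaves have Harder--Narasimhan filtrations, and the tensor product of semistable sheaves is semistable modulo torsion (\cite{GKP}). We denote by $\mu_1(\cE)\ge\mu_2(\cE)\ge\cdots$ the slopes of the filtration, each repeated according to the rank.

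A subsheaf $\cG\subseteq\cE$ of rank at least $i$ has non-zero image in the quotient of $\cE$ by the part of slope $>\mu_i(\cE)$. Hence
\begin{equation}\label{eq:sub}
\mu_{\min}(\cG)\le\mu_i(\cE),\qquad\text{and so}\qquad\mu_i(\cG)\le\mu_i(\cE).
\end{equation}

The following is an analogue of the bounds of Le Potier--Simpson and Langer for the sections of a sheaf (cf. \cite{Lan}).

\begin{lem}\label{langer}
Let $\cE$ be torsion free of rank $R$, and put $D=M^n$, $\eta=H\cdot M^{n-1}$. For every $s\ge1$,
$$n!\,h^0(\cE)\le\theta_s\sum_{\rho=1}^R\Big(\frac{(\mu_\rho(\cE)+s\eta)_+^n}{D^{n-1}}+Rs^n\Big).$$
\end{lem}
\begin{proof}
Apply \S\ref{points} to $W=H^0(\cE)$. Fix $\rho$, and let $t$ be the number of $i\ge0$ with $\rho_i\ge\rho$. By \eqref{eq:upper} it is enough to show that $(t-R)s^n\le(\mu_\rho(\cE)+s\eta)_+^n/D^{n-1}$, so assume $t>R$.

There is an index $i$ with $t-R\le i<t$ and $\rho_{i-1}=\rho_i$. For each $l\le i$, the space $W^{(l)}:=W(\{1,\dots,i\}\setminus\{l\})$ then generates generically the same subsheaf as $W(i)$. Divide $\cE$ by its part of slope $>\mu_\rho(\cE)$, and let $\cQ$ be the saturation of the image of this subsheaf. It has rank $b\ge1$ and slope at most $\mu_\rho(\cE)$.

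As the points are general, $\cQ$ is a subbundle generated by $W^{(l)}$ near $y_l$. So $\det\cQ$ has a section that is non-zero at $y_l$ and vanishes to order at least $bs$ at the other $i-1$ points. Applying \eqref{eq:lower} to the powers of these sections gives $\vol(\det\cQ+bsH)\ge i(bs)^n$. Finally, every big divisor $B$ satisfies $\vol(B)\le(B\cdot M^{n-1})^n/D^{n-1}$, by Fujita approximation and the Khovanskii--Teissier inequality (\cite[\S 1.6, \S 11.4]{Laz}).
\end{proof}

For covers of $\pp^1$, the subadditivity used in the next proof is a known constraint on scrollar invariants; see \cite{VV}.

\begin{lem}\label{slopes}
Let $\pi\colon X\to Y$ be a generically finite surjective morphism of smooth varieties, of degree $N\ge2$, with no field strictly between $\C(Y)$ and $\C(X)$. Put $\cT=\pi_*\OO_X/\OO_Y$ and $e_i=-\mu_i(\cT)$. Then for $1\le j\le N-1$
$$e_1+\dots+e_j\ge\frac{1+2+\dots+j}{N(N-1)}\;K_{X/Y}\cdot\pi^*M^{n-1}.$$
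\end{lem}
\begin{proof}
The maximal destabilizing subsheaf of $\pi_*\OO_X=\OO_Y\oplus\cT$ has non-zero square, so its slope $\mu$ satisfies $2\mu\le\mu$. Thus the slopes of $\pi_*\OO_X$ are $0,-e_1,\dots,-e_{N-1}$, in decreasing order.

Let $\cA_i\subseteq\pi_*\OO_X$ be the part of slope $\ge-e_i$; its rank is at least $i+1$. By the linear Kneser theorem (\cite{HLX}), non-zero subspaces $S,S'$ of a separable extension of degree $N$ without intermediate fields satisfy $\dim SS'\ge\min\{N,\dim S+\dim S'-1\}$. So for $i+j\le N-1$ the product $\cA_i\cA_j$ has rank at least $i+j+1$. Its minimal slope is at least $-e_i-e_j$, and \eqref{eq:sub} gives $e_{i+j}\le e_i+e_j$.

It follows that $je_{j+1}\le2(e_1+\dots+e_j)$. Equivalently, $(e_1+\dots+e_j)/(j(j+1))$ does not increase with $j$. For $j=N-1$ the stated inequality is an equality, because $c_1(\pi_*\OO_X)=-\frac12\pi_*K_{X/Y}$.
\end{proof}

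\section{Subcanonical series in large dimension}

\subsection{An estimate in positive characteristic}\label{frobenius}
From now on $\gamma:=1/256$. The point of the next statement is that all of $K_X\cdot M^{n-1}$ contributes, including the divisors contracted by $\phi$.

\begin{prop}\label{gain}
There is an integer $n_1\ge4$ with the following property. Let $(X,U)$ be a pair of dimension $n\ge n_1$, let $|M|$ be a base point free system defining a birational map, and let $1\le k\le n/4$. Then
$$\frac{n!\,h^0(kM)}{k^n}\le M^n-\gamma\min\{K_X\cdot M^{n-1},M^n\}+C_n\,H\cdot M^{n-1},$$
where $C_n$ depends only on $n$.
\end{prop}
\begin{proof}
Put $m=n-1$, $D=M^n$ and $\eta=H\cdot M^{n-1}$. Let $f\colon X\to\pp^n$ be given by $n+1$ general elements of $U$. Let $C$ be the smooth irreducible curve defined by general sections $z_1,\dots,z_m$ of $M$, and let $g$ be its genus.

Since $|M|$ is birational, a general such curve through a general point $x$ contains no other point of $f^{-1}f(x)$. Hence $f$ is \'etale at the generic point of $C$ and maps $C$ birationally onto its image. Let $\mathfrak c\subseteq\OO_C$ be the conductor of $C\to f(C)$. Filtering by the powers of the ideal of $C$, we get
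\begin{equation}\label{eq:filter}
h^0(X,kM)\le\sum_{\bj\in\N^m,\ |\bj|\le k}h^0(C,(k-|\bj|)M).
\end{equation}

Now spread out these data and specialize them to an algebraically closed field of large characteristic $p$. The properties above, the intersection numbers and the colength of $\mathfrak c$ are preserved, and the terms of \eqref{eq:filter} cannot decrease. At the end we let $p\to\infty$.

\smallskip
\emph{Step 1: two algebras on $C$.} Let $F$ be the absolute Frobenius, and set
$$\cA=(f^*F_*\OO_{\pp^n})|_C,\qquad\cB=(F_*\OO_X)|_C=\OO_X/(z_1^p,\dots,z_m^p).$$
Both are locally free of rank $p^n$ over $\OO_C$, which acts through $p$-th powers. The natural map $\cA\to\cB$ is an isomorphism where $f$ is \'etale. So it identifies $\cA$ with the subring of $\cB$ generated by the $p$-th powers and the functions pulled back from $\pp^n$.

Let $I\subset\cB$ be the ideal of $C$, and put $Q=\{0,\dots,p-1\}^m$. The graded ring of the $I$-adic filtration is
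$$\gr\cB=\bigoplus_{\ba\in Q}\OO_C(-|\ba|M)\,z^\ba.$$
Give $\cA$ the induced filtration. Let $\cG\subseteq\gr\cB$ be the graded subring generated by $\gr\cA$ and by $\gr^0\cB=\OO_C$.

The ring $\gr^0\cA$ contains $\mathfrak c$. Indeed, a germ of $\mathfrak c$ can be written $h/u=(hu^{p-1})u^{-p}$, where $u$ is a local unit on $C$ and $hu^{p-1}$ is regular on $f(C)$. Therefore
\begin{equation}\label{eq:conductor}
\mathfrak c\,\cG\subseteq\gr\cA\subseteq\cG.
\end{equation}

Next we show that $\cG$ is stable under the formal derivatives $\partial/\partial z_i$. Trivialize $M$ near a point of $C$, complete the $z_i$ to local coordinates, and let $x_1,\dots,x_n$ be affine coordinates on $\pp^n$. The rational vector fields $\partial/\partial x_l$ on $X$ are regular at the generic point of $C$ and kill $p$-th powers. So they preserve $\cA$. Since $\cB/I^{\tau-1}$ has no torsion, they send $\cA\cap I^\tau$ into $\cA\cap I^{\tau-1}$. The claim follows from
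$$\frac{\partial}{\partial z_i}=\sum_l\frac{\partial x_l}{\partial z_i}\frac{\partial}{\partial x_l},$$
because the coefficients are regular and the action of $\partial/\partial z_i$ on $\gr\cB$ is $\gr^0\cB$-linear.

\smallskip
\emph{Step 2: a subadditive function.} For $\ba\in Q$, consider the local sections of $\cG$ of degree $|\ba|$ that involve no monomial lexicographically smaller than $z^\ba$. Their coefficients of $z^\ba$ form a subsheaf $\OO_C(-|\ba|M-Z_\ba)$, with $Z_\ba$ an effective divisor. Put $\beta(\ba)=\deg Z_\ba$.

Since $\cG$ is a ring, and since it is stable under derivatives and all exponents are less than $p$, we have
\begin{equation}\label{eq:subadd}
\beta(\ba)\le\beta(\ba+\bb)\le\beta(\ba)+\beta(\bb)\qquad\text{if }\ba,\ \bb,\ \ba+\bb\in Q.
\end{equation}
In particular the largest value of $\beta$ is $\beta_{\max}=\beta(p-1,\dots,p-1)$.

The bundle $F_*\OO_{\pp^n}$ is a sum of line bundles $\OO(-i)$ with $0\le i\le n$, so $\chi(\cA)\le p^n(1-g)$. From the description of $\gr\cB$ we get $\chi(\cB)=p^m(1-g-m(p-1)D/2)$. As $2g-2=K_X\cdot C+mD$, the length of $\cB/\cA$ is at least $p^m(p-1)K_X\cdot C/2$. By \eqref{eq:conductor} this length is at most $\sum_\ba\beta(\ba)+O(p^m)$. Hence
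\begin{equation}\label{eq:betamax}
\beta_{\max}\ge\tfrac p2\,K_X\cdot C-O(1).
\end{equation}

\smallskip
\emph{Step 3: counting sections.} The bundle $\cA\otimes\OO_C(nH)$ contains $\OO_C^{\oplus p^n}$. By the projection formula and the filtrations above, for every $\ell$
$$p^nh^0(C,\ell M)\le\sum_{\ba\in Q}h^0\big(C,(p\ell-|\ba|)M+pnH-Z_\ba\big).$$
A line bundle of degree $e$ on $C$ has at most $e_++1$ independent sections. Substitute in \eqref{eq:filter} and write $\bx=p\bj+\ba$, so that $\ba$ is the reduction $\bar\bx$ of $\bx$ modulo $p$. We obtain
\begin{equation}\label{eq:count}
p^nh^0(kM)\le\sum_{\bx\in\N^m}\big((pk-|\bx|)D-\beta(\bar\bx)\big)_++p^n\,n\eta\binom{k+m}{m}+o(p^n).
\end{equation}
Without the term $\beta(\bar\bx)$, the sum would be $(pk)^nD/n!+o(p^n)$. This proves the proposition if $K_X\cdot C\le0$, so assume $K_X\cdot C>0$.

\smallskip
\emph{Step 4: the contribution of $\beta$.} Put $w=pk/n$, so that $w\le p/4$, and define
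$$S(\bx)=\{i\mid w\le x_i<4w\},\qquad\Omega=\{\bx\in\N^m\mid|\bx|\le pk-w,\ \#S(\bx)\ge m/4\}.$$
A uniform point of the simplex $\{y\in\mathbb R_{\ge0}^m\mid\sum y_i\le n\}$ can be written $y_i=n\xi_i/(\xi_1+\dots+\xi_n)$, with $\xi_i$ independent exponential variables of mean $1$. It satisfies $\sum y_i\le n-1$ with probability $(1-1/n)^{m}>1/3$. By the law of large numbers, the proportion of its coordinates lying in $[1,4)$ tends in probability to $\exp(-1)-\exp(-4)>1/4$ as $n\to\infty$. So we can choose $n_1$ such that, for $n\ge n_1$ and $p$ large,
$$\#\Omega\ge\frac{(pk)^m}{4\,m!}.$$

For $S\subseteq\{1,\dots,m\}$ let $\psi(S)=\beta((p-1)\mathbf 1_S)$. By \eqref{eq:subadd}, $\psi$ is monotone and subadditive, and
$$\psi(S(\bx))\le\lceil n/k\rceil\,\beta(\bar\bx)\le\frac{2n}{k}\,\beta(\bar\bx).$$
If $\#S\ge m/4$, there are permutations $\tau_1,\dots,\tau_4$ such that the sets $\tau_iS$ cover $\{1,\dots,m\}$. For every permutation $\sigma$, one of the four numbers $\psi(\sigma\tau_iS)$ is then at least $\beta_{\max}/4$. Since $\Omega$ is invariant under permutations, at least a quarter of its points satisfy $\psi(S(\bx))\ge\beta_{\max}/4$. For these points \eqref{eq:betamax} gives $\beta(\bar\bx)\ge\frac w{16}K_X\cdot C-O(1)$.

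We also have $(pk-|\bx|)D\ge wD$ on $\Omega$. So the term $\beta(\bar\bx)$ lowers the sum in \eqref{eq:count} by at least
$$\frac{(pk)^m}{16\,m!}\Big(\frac w{16}\min\{K_X\cdot C,D\}-O(1)\Big)=\gamma\,\frac{(pk)^n}{n!}\min\{K_X\cdot C,D\}-o(p^n).$$
Divide by $p^n$ and let $p\to\infty$.
\end{proof}

\subsection{Iterating the estimate}\label{iteration}

\begin{defn}
Let $(X,U)$ be a pair with a flag, and let $r\ge1$, $e\ge0$ be integers. A series $W\subseteq H^0(L)$ is \emph{of type $(r,e)$} if $rK_X+eH-L$ is $\Q$-linearly equivalent to an effective $\Q$-divisor whose support does not contain $T_1$.
\end{defn}
By adjunction, the slices $W_j$ of such a series are again of type $(r,e)$.

\begin{thm}\label{negligible}
For every $r\ge1$ and $\eps>0$ there is $n(r,\eps)$ with the following property. Given $n\ge n(r,\eps)$ and $e\ge0$, there is $c$ such that every series $W$ of type $(r,e)$ on a pair of dimension $n$ satisfies
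$$n!\,\bir(W)\le\eps\vol(WU^c).$$
\end{thm}
\begin{proof}
Fix $r$ and put $\delta=\eps/2$. For integers $n,k\ge1$ and a real number $\lambda>0$, let $\mathsf S(n,k,\lambda)$ be the following statement: for every $e$ there is $c\ge1$ such that every series of type $(r,e)$ on a pair of dimension $n$ satisfies
\begin{equation}\label{eq:S}
\bir(W)\le\delta\,\frac{\vol(WU^c)}{n!}+\lambda\,\frac{\dim(WU^c)^k}{k^n}.
\end{equation}
The statement $\mathsf S(1,1,1)$ is trivial. Moreover $\mathsf S(n-1,k,\lambda)$ implies $\mathsf S(n,k,\lambda)$: sum \eqref{eq:S} over the slices $W_j$ and use Lemma \ref{slicing}(i) and (ii).

We claim that, if $n\ge\max\{n_1,4k\}$, then $\mathsf S(n,k,\lambda)$ implies $\mathsf S(n,k',(1-\frac{\gamma}{2r})\lambda)$. Here $k'$ is given by Lemma \ref{castelnuovo} for $n$, $\delta$ and $\theta=(1-\frac\gamma r)/(1-\frac\gamma{2r})$.

Fix $e$, and let $c$ be as in \eqref{eq:S}. We may assume that $\ind(W)=1$, since otherwise $\bir(W)=0$. Let $M$ be the moving part of $WU^c$ on a resolution $X'$ of its base locus, and put $\eta=H\cdot M^{n-1}$. The divisor $rK_{X'}+(e+c)H-M$ is pseudoeffective, so
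$$\min\{K_{X'}\cdot M^{n-1},M^n\}\ge\frac{M^n-(e+c)\eta}{r}.$$
By Proposition \ref{gain} there is an integer $b\ge0$, depending only on $n,r,e,c$, such that
$$\frac{n!\dim(WU^c)^k}{k^n}\le\Big(1-\frac\gamma r\Big)(M^n+nb\eta)\le\Big(1-\frac\gamma r\Big)\vol(V),\qquad V:=WU^{c+b}.$$
If $n!\dim V\le\delta\vol(V)$, then $n!\bir(W)\le\delta\vol(V)$. Otherwise Lemma \ref{castelnuovo} applies to $V$ and gives
$$\frac{\dim(WU^c)^k}{k^n}\le\Big(1-\frac\gamma{2r}\Big)\frac{\dim V^{k'}}{(k')^n}.$$
In both cases we get the claim, with $c+b$ in place of $c$.

By alternately increasing $n$ and applying the claim, after finitely many steps we find $k$ such that $\mathsf S(n,k,\eps/2)$ holds for all large $n$. To conclude, observe that $n!\dim(WU^c)^k\le k^n\vol(WU^{c+n})$ by Lemma \ref{slicing}(iii).
\end{proof}

\begin{cor}\label{density}
Let $N\ge2$, $n\ge n(r,\eps/2)$ and $e\ge0$. There is $c$ with the following property. Let $(X,U)$ be a pair of dimension $n$ such that $\phi$ satisfies $(*_N)$, and let $W$ be a series of type $(r,e)$. Let $W'\subseteq W$ be a subspace such that no $\dim W'_\bj$ exceeds the genus of any factor of degree $N$ of $\phi|_{T_1}$. Then
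$$n!\Big(\dim W+\frac1N\dim W'\Big)\le\Big(\frac1N+\eps\Big)\vol(WU^c).$$
\end{cor}
\begin{proof}
Let $W_\bj\ne0$ have index $m>1$, so that $m\ge N$. Let $g$ be the genus of the field $\C(W_\bj U)$. The moving part of $W_\bj$ is pulled back from a divisor on the corresponding curve. Clifford's theorem and Riemann--Roch for this divisor give
$$\vol(W_\bj U^2)\ge m\big(\dim W_\bj+\min\{\dim W_\bj,g\}\big).$$
The right hand side is at least $N\dim W_\bj+\dim W'_\bj$. This is clear if $m>N$, and it follows from the assumption on $W'$ if $m=N$.

By Lemma \ref{slicing}(ii), $n!\sum_\bj\vol(W_\bj U^2)\le\vol(WU^{n+1})$. The slices of index $1$ contribute at most $2\bir(W)$ to $\dim W+\frac1N\dim W'$, and this is bounded by Theorem \ref{negligible}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{asymptotic}]
The divisor $rK_{X_d}+H-L_d$ is big, so $W=H^0(L_d)$ is of type $(r,1)$ for a general flag. Apply Corollary \ref{density} with $W'=0$, divide by $d^{2q}$, and let $d\to\infty$ using \eqref{eq:cover}.
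\end{proof}

\section{Proof of the main result}

We now prove Theorem \ref{main}. Fix $N\ge3$ and put
$$\eps=\frac{\gamma}{32N^5},\qquad\Sigma=\sum_{i=1}^{N-1}\Big(\frac i{N-1}\Big)^n,$$
so that the constant in \eqref{eq:main} is $N/\Sigma<N$. Choose $n_0(N)\ge\max\{n_1,n(N-1,\eps/2)\}$ such that
\begin{equation}\label{eq:n0}
Nn\Big(1-\frac1{2N}\Big)^{n-1}\le\frac\gamma{2N}\qquad\text{for all }n\ge n_0(N).
\end{equation}

Let $X$ be as in the theorem. We may assume that $\vol(K_X)\le N\,n!\,\chi(\omega_X)$, since otherwise \eqref{eq:main} holds strictly. We work on the covers $X_d$ and pass freely to subsequences of primes $d\to\infty$. Put
$$v=d^{2q}\vol(K_X),\qquad W=H^0(K_{X_d}).$$
Then $n!\dim W\ge v/N$ by \eqref{eq:cover}. Since $K_X$ is big, $W$ is of type $(N-1,0)$ for a general flag.

\smallskip
\emph{Step 1: there is a factor $\C(Y)$ of degree $N$ with}
\begin{equation}\label{eq:chiY}
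n!\,\chi(\omega_Y)\le N\eps\vol(K_X).
\end{equation}
If there were no factor of degree $N$, then $(*_{N+1})$ would hold. Corollary \ref{density} would give $v/N\le(\frac1{N+1}+\eps)v+o(v)$, which is false.

A general flag on $X_d$ induces a flag on each $Y_d$, where $Y$ runs over smooth models of the finitely many factors of degree $N$. Choose $Y$ so that the curve of this flag has the smallest genus; along a subsequence, $Y$ does not depend on $d$. Replacing $X$ by a birational model, we have morphisms $\pi\colon X_d\to Y_d$.

By adjunction, the slices of $H^0(K_{Y_d})$ embed in the space of holomorphic differentials of that curve. So $W'=\pi^*H^0(K_{Y_d})$ satisfies the assumption of Corollary \ref{density}, and
$$\frac vN+\frac{d^{2q}}N\,n!\,\chi(\omega_Y)\le\Big(\frac1N+\eps\Big)v+o(v).$$
This gives \eqref{eq:chiY}. Note that by $(*_N)$ no field lies strictly between $\C(Y_d)$ and $\C(X_d)$.

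\smallskip
\emph{Step 2: for large $d$, some subspace $V\subseteq W$ has rank one over $\C(Y_d)$ and satisfies}
\begin{equation}\label{eq:V}
n!\dim V\ge(1-4N^3\eps)\frac vN.
\end{equation}
Fix $s$ with $\theta_s\le1+\eps$, and apply \S\ref{points} to $W\subseteq H^0(Y_d,\pi_*\omega_{X_d})$. Let $m_1$, $m_2$ and $m_3$ be the numbers of indices $i$ with $\rho_i=1$, with $1<\rho_i<N$ and with $\rho_i=N$ respectively. By \eqref{eq:upper},
\begin{equation}\label{eq:m1}
s^n\big(m_1+(N-1)m_2+Nm_3\big)\ge\Big(\frac1N-\eps\Big)v.
\end{equation}

Put $k=N-1$. If $\rho_i\ge2$, then some ratio of two elements of $W(i)$ generates $\C(X_d)$ over $\C(Y_d)$. So $W(i)^k$ has rank $N$ over $\C(Y_d)$. Apply \eqref{eq:lower} to the spaces $W(i)^k$, with $t=sk$, and Corollary \ref{density} to the series $(WU^s)^k$, which is of type $(N-1,sk)$. We obtain
\begin{equation}\label{eq:m2}
s^n(m_1+Nm_2+Nm_3)\le\frac{n!\dim(WU^s)^k}{k^n}\le\Big(\frac1N+\eps\Big)v+o(v).
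\end{equation}
Comparing \eqref{eq:m1} and \eqref{eq:m2} gives $s^nm_2\le2\eps v+o(v)$.

If $\rho_i=N$, then the trace of some element of $W(i)$ is a section of $K_{Y_d}$ that is non-zero at $y_{i+1}$. It vanishes to order at least $s$ at $y_1,\dots,y_i$. So \eqref{eq:lower}, \eqref{eq:cover} and \eqref{eq:chiY} give
$$s^nm_3\le n!\,h^0(K_{Y_d}+sH)\le N\eps v+o(v).$$

The space $V=W(m_2+m_3)$ has rank at most one. By \eqref{eq:upper},
$$n!\,(\dim W-\dim V)\le(1+\eps)N(N+2)\eps v+o(v)\le4N^2\eps v$$
for large $d$, which proves \eqref{eq:V}. We now enlarge $V$ to the intersection of $W$ with the $\C(Y_d)$-line spanned by $V$.

\smallskip
\emph{Step 3: the sections in $V$.} Replace $X_d$ and $Y_d$ by smooth birational models on which $\pi$ is still a morphism and the following holds. The moving part $P$ of $WU$ is base point free, and the moving part of $VU$ is $\pi^*M$, with $|M|$ base point free on $Y_d$. The divisors $G=P-\pi^*M$ and $K_{X_d}+H-P$ are effective. Put
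$$D=M^n,\qquad\eta=H\cdot M^{n-1},\qquad\kappa=\frac{K_{Y_d}\cdot M^{n-1}}D,\qquad\sigma=\frac{G\cdot\pi^*M^{n-1}}{ND}.$$
Then $\sigma\ge0$, and $\kappa\ge0$ because $Y$ has maximal Albanese dimension. From
$$nd^2H\cdot P^{n-1}\le\vol(K_{X_d}+(d^2+1)H)=O(v)$$
we get $\eta=o(v)$. Since $P$ and $\pi^*M$ are nef and $G$ is effective,
\begin{equation}\label{eq:volume}
ND(1+\sigma)=P\cdot\pi^*M^{n-1}\le P^n\le v+o(v).
\end{equation}

The index of $V$ is a multiple of $N$. By \eqref{eq:V} and Lemma \ref{slicing}(iii) it is less than $2N$ for large $d$. So it equals $N$, and $|M|$ is birational on $Y_d$. Proposition \ref{gain} with $k=1$ now gives
\begin{equation}\label{eq:first}
n!\dim V\le D\big(1-\gamma\min\{\kappa,1\}\big)+o(v).
\end{equation}

By \eqref{eq:V}, \eqref{eq:volume} and \eqref{eq:first}, the ratio $D/v$ is bounded above and bounded away from $0$, and
$$\frac{1-\gamma\min\{\kappa,1\}}{1+\sigma}\ge1-\frac\gamma{8N^2}-o(1).$$
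So we may assume that $\kappa$ and $\sigma$ converge, and their limits satisfy $\bar\kappa\le1/(8N^2)$ and $\bar\sigma\le1/(4N^2)$. In particular
\begin{equation}\label{eq:x}
x:=\bar\kappa+N\bar\sigma\le\frac1{2N}.
\end{equation}

\smallskip
\emph{Step 4: the remaining sections.} We take slopes with respect to $M$. Let $\cL$ be the saturation of $\OO(M)$ in $\pi_*\OO(P)$, and put $\cE=\pi_*\OO(P)/\cL$. Multiplication by a non-zero element of $U$ embeds $W/V$ in $H^0(\cE)$.

The subsheaf $\OO(M)\otimes\pi_*\OO_{X_d}$ of $\pi_*\OO(P)$ has degree smaller by $N\sigma D$. It induces an injection $\OO(M)\otimes\cT\to\cE$ of sheaves of rank $N-1$ whose degrees differ by at most $N\sigma D$. By \eqref{eq:sub}, each difference of corresponding slopes is non-negative, so each is at most $N\sigma D$. In the notation of Lemma \ref{slopes},
$$\mu_i(\cE)\le D(1+N\sigma)-e_i.$$
Moreover $K_{X_d/Y_d}\cdot\pi^*M^{n-1}\ge N(D(1-\kappa)-\eta)$. Thus Lemma \ref{slopes} bounds each partial sum $\mu_1(\cE)+\dots+\mu_j(\cE)$ by the corresponding partial sum of the decreasing sequence
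$$b_i:=D(1+N\sigma)-\frac i{N-1}\big(D(1-\kappa)-\eta\big)\le D\Big(1-\frac i{N-1}+x+o(1)\Big).$$
By the weak majorization inequality (\cite[Ch.~4.B]{MOA}), $\sum_i\Phi(\mu_i(\cE))\le\sum_i\Phi(b_i)$ for every non-decreasing convex function $\Phi$. Use this with $\Phi(t)=(t+s\eta)_+^n$ in Lemma \ref{langer}, for an arbitrary $s$. Letting first $d\to\infty$ and then $s\to\infty$, we get
\begin{equation}\label{eq:rest}
\limsup_d\frac{n!\dim(W/V)}D\le\sum_{i=1}^{N-1}\Big(1-\frac i{N-1}+x\Big)^n\le\Sigma-1+\frac{\gamma}{2N}\,x.
\end{equation}
The last inequality follows from the mean value theorem, \eqref{eq:x} and \eqref{eq:n0}.

Adding \eqref{eq:first} and \eqref{eq:rest}, and using \eqref{eq:cover} and \eqref{eq:volume}, we arrive at
\begin{equation}\label{eq:final}
\frac{n!\,\chi(\omega_X)}{\vol(K_X)}\le\frac{\Sigma-\frac\gamma2\bar\kappa+\frac\gamma2\bar\sigma}{N(1+\bar\sigma)}\le\frac\Sigma N,
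\end{equation}
since $\Sigma\ge1$. This is \eqref{eq:main}.

\smallskip
\emph{Step 5: the case of equality.} If equality holds in \eqref{eq:main}, then $\bar\kappa=0$ by \eqref{eq:final}. Suppose that $\kod(Y)>0$. We may assume that the model $Y$ was chosen so that some $|jK_Y|$ has a non-zero base point free moving part $B$. Siu's inequality (\cite[Thm.~2.2.15]{Laz}) says that $M-tB_d$ is big when $t\ge0$ and $nt\,B_d\cdot M^{n-1}<M^n$. Intersecting with $H^{n-1}$, we find
$$j\kappa\ge\frac{B_d\cdot M^{n-1}}{M^n}\ge\frac{B_d\cdot H^{n-1}}{n\,M\cdot H^{n-1}}.$$
The last numerator is a positive constant times $d^{2q-2n+2}$. The denominator is $O(d^{2q-2n+2})$, because $K_{X_d}+H-\pi^*M$ is effective. This contradicts $\bar\kappa=0$.

So $\kod(Y)=0$. Since $Y$ has maximal Albanese dimension, it is birational to an abelian variety $A'$ by Kawamata's theorem (\cite{Ka}). The Albanese map factors as $X\to A'\to A$, and its universal property shows that $A'\to A$ is an isomorphism. Hence $q(X)=n$ and $\deg a=N$, which proves (a).

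Part (b) follows from the next example. It also shows that $1/N$ cannot be lowered in Theorem \ref{asymptotic}.

\begin{ex}
Let $A$ be an abelian variety of dimension $n\ge2$, let $L$ be very ample on $A$, and let $N\ge2$. Take $0\ne u\in H^0(L)$ and a general $b\in H^0(NL)$. Let $X$ be the divisor
$$y^N+u^{N-1}y=b$$
in the total space of $L$. It is smooth by Bertini's theorem. The projection $\pi\colon X\to A$ satisfies $\pi_*\OO_X=\bigoplus_{i=0}^{N-1}\OO(-iL)$ and $K_X=(N-1)\pi^*L$. So $X$ is connected and of general type, $q(X)=n$, and
$$\vol(K_X)=N(N-1)^nL^n,\qquad n!\,\chi(\omega_X)=\big(1^n+\dots+(N-1)^n\big)L^n.$$

The polynomial $t^N+t$ has $N-1$ distinct critical values, so its monodromy group is the symmetric group. The general fibre of the rational function $b/u^N$ on $A$ is irreducible. Hence the monodromy group of $\pi$ is again the symmetric group, and no field lies strictly between $\C(A)$ and $\C(X)$. It follows that $\pi$ is the Albanese map and satisfies $(*_N)$, and $X$ attains equality in \eqref{eq:main}.
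\end{ex}

\begin{thebibliography}{ACGH}

\bibitem[ACGH]{ACGH} E. Arbarello, M. Cornalba, P. A. Griffiths, J. Harris, \emph{Geometry of algebraic curves, Vol. I}, Springer, 1985.

\bibitem[Ba]{Ba} M. A. Barja, \emph{Generalized Clifford--Severi inequality and the volume of irregular varieties}, Duke Math. J. 164 (2015), 541--568.

\bibitem[BPS1]{BPS1} M. A. Barja, R. Pardini, L. Stoppino, \emph{Surfaces on the Severi line}, J. Math. Pures Appl. 105 (2016), 734--743.

\bibitem[BPS2]{BPS2} M. A. Barja, R. Pardini, L. Stoppino, \emph{Linear systems on irregular varieties}, J. Inst. Math. Jussieu 19 (2020); arXiv:1606.03290.

\bibitem[BPS3]{BPS3} M. A. Barja, R. Pardini, L. Stoppino, \emph{Higher dimensional Clifford--Severi equalities}, Commun. Contemp. Math. 22 (2020); arXiv:1806.03005.

\bibitem[DL]{DL} J. Du, S. Ling, \emph{A Severi type inequality for surfaces with birational Albanese morphism}, arXiv:2612.21410 (also cited as joint work with Z. Jiang and X. L\"u).

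\bibitem[GKP]{GKP} D. Greb, S. Kebekus, T. Peternell, \emph{Movable curves and semistable sheaves}, Int. Math. Res. Not. (2016), 536--570.

\bibitem[GL]{GL} M. Green, R. Lazarsfeld, \emph{Deformation theory, generic vanishing theorems, and some conjectures of Enriques, Catanese and Beauville}, Invent. Math. 90 (1987), 389--407.

\bibitem[HLX]{HLX} X.-D. Hou, K. H. Leung, Q. Xiang, \emph{A generalization of an addition theorem of Kneser}, J. Number Theory 97 (2002), 1--9.

\bibitem[Ji]{Ji} Z. Jiang, \emph{On Severi type inequalities}, Math. Ann. 379 (2021); arXiv:1901.11207.

\bibitem[KK]{KK} K. Kaveh, A. G. Khovanskii, \emph{Newton--Okounkov bodies, semigroups of integral points, graded algebras and intersection theory}, Ann. of Math. 176 (2012), 925--978.

\bibitem[Ka]{Ka} Y. Kawamata, \emph{Characterization of abelian varieties}, Compositio Math. 43 (1981), 253--276.

\bibitem[Lan]{Lan} A. Langer, \emph{Moduli spaces of sheaves in mixed characteristic}, Duke Math. J. 124 (2004), 571--586.

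\bibitem[Laz]{Laz} R. Lazarsfeld, \emph{Positivity in algebraic geometry I, II}, Springer, 2004.

\bibitem[LZ]{LZ} X. Lu, K. Zuo, \emph{On Severi type inequalities for irregular surfaces}, Int. Math. Res. Not. (2019), 231--248.

\bibitem[Ma]{Ma} M. Manetti, \emph{Surfaces of Albanese general type and the Severi conjecture}, Math. Nachr. 261--262 (2003), 105--122.

\bibitem[MOA]{MOA} A. W. Marshall, I. Olkin, B. C. Arnold, \emph{Inequalities: theory of majorization and its applications}, second edition, Springer, 2011.

\bibitem[Pa]{Pa} R. Pardini, \emph{The Severi inequality $K^2\ge4\chi$ for surfaces of maximal Albanese dimension}, Invent. Math. 159 (2005), 669--672.

\bibitem[VV]{VV} R. Vakil, S. Vemulapalli, \emph{Tschirnhausen bundles of covers of the projective line}, preprint, 2024.

\bibitem[Zh]{Zh} T. Zhang, \emph{Severi inequality for varieties of maximal Albanese dimension}, Math. Ann. 359 (2014), 1097--1114.

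\end{thebibliography}
\end{document}
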